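\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\renewcommand{\vec}[1]{\mathbf{#1}}

\title{Excitable Networks with Straight Connections\\
in Continuous Time Recurrent Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous time recurrent neural networks (CTRNN) can store discrete states as
stable equilibria and move between them in response to small perturbations.
Ashwin and Postlethwaite proved that a directed graph on $N$ vertices, free of
$\Delta$-cliques and of loops of order one or two, can be realised in this way
by $N$ cells, robustly and with arbitrary sensitivity. We give a short proof of
their theorem. Using the same equations with inhibitory coupling, we obtain each
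connection by exchanging two coordinates of an equilibrium, after which the
trajectory is a straight line. A sign condition excludes all unwanted
connections, and the hypothesis on $\Delta$-cliques is not needed.

\medskip\noindent
\textbf{Keywords} Recurrent Neural Network $\cdot$ Excitable Network Attractor
$\cdot$ Inhibition
\end{abstract}

\section{Introduction}
\label{sec:intro}

A neural system that evolves continuously can still behave as a finite state
machine. One mechanism for this is the \emph{excitable network attractor}
of~\cite{AP16}: the states are stable equilibria, and a transition is available
when one of them lies close to the basin of another. Such networks have been
used to interpret trained recurrent networks~\cite{CAL20}, and hierarchical
versions have recently been designed~\cite{GL26}. The design problem is to start
from a directed graph and find a system whose available transitions are its
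edges.

Ashwin and Postlethwaite~\cite[Theorem~1]{AP21} solved this problem for the
input-free continuous time recurrent neural network (CTRNN)
\begin{equation}
\label{eq:ode}
\dot y_i=-y_i+\sum_{j=1}^N w_{ij}\phi(y_j),\qquad i=1,\dots,N,
\end{equation}
with the piecewise affine activation function
\begin{equation}
\label{eq:phi}
\phi(u)=\begin{cases}
0 & u\le\theta_-,\\
(u-\theta_-)/(4\epsilon) & \theta_-\le u\le\theta_+,\\
1 & u\ge\theta_+,
\end{cases}
\qquad \theta_\pm:=\theta\pm2\epsilon,\quad \epsilon>0 .
\end{equation}
Fadera and Ashwin~\cite{FA24} later obtained arbitrary sensitivity with a
suitable fixed activation function, and showed that erroneous transitions can be
made very unlikely.

In the proof in~\cite{AP21}, a perturbation switches on a second cell, which
then switches off the first. The trajectory is followed through three regions of
phase space, with the cells sorted into eight types, to check that the right
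cell wins and that no third cell interferes. We choose parameters for which this
competition does not have to be analysed. The active cell sits just above the
switching interval $[\theta_-,\theta_+]$ and its successors sit just below, so a
small perturbation can exchange their roles outright. Placing the interval just
above zero then lets all couplings between cells be negative, so that no cell
can switch on another.

The form of the weight matrix, the equilibria and the linear flow around them
are taken from~\cite{AP21}. Straight motion towards a focal point is familiar
from Glass networks~\cite{GP78}, and the encoding of edges by weak inhibition
and non-edges by strong inhibition is used for threshold-linear networks
in~\cite{MDIC24}. Our proofs do not rely on any result of these papers.

Section~\ref{sec:method} states the realisation theorem and gives its whole
proof. Section~\ref{sec:ex} works through an example, and
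Section~\ref{sec:discuss} compares the two constructions. Formal definitions are
in Appendix~\ref{app:def}. Appendix~\ref{app:fixed} proves a supplementary
result that plays no part in the main proof.

\section{Construction of an inhibitory CTRNN with a network attractor}
\label{sec:method}

Consider a directed graph $G$ on the vertices $1,\dots,N$, with adjacency matrix
$a_{ij}$, and write $i\to j$ when $a_{ij}=1$. A loop of order one is an edge
$i\to i$, a loop of order two is a pair $i\to j\to i$, and a $\Delta$-clique is a
triple of edges $i\to j$, $j\to k$, $i\to k$.

There is an \emph{excitable connection} of amplitude $\delta$ from an equilibrium
$\xi_k$ to another equilibrium $\xi_l$ if some trajectory starting in the open
Euclidean ball $B_\delta(\xi_k)$ converges to $\xi_l$. Distinct stable equilibria
$\xi_1,\dots,\xi_N$ and their connections form an excitable network attractor
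that \emph{realises} $G$ with amplitude $\delta$ if, for $k\ne l$, such a
connection exists exactly when $k\to l$. (Theorem~1 of~\cite{AP21} calls $\delta$
the threshold; see Appendix~\ref{app:def}.)

We call cell $j$ \emph{active} if $y_j>\theta_+$ and \emph{silent} if
$y_j<\theta_-$. Let $\cR_k\subset\R^N$ be the set where cell $k$ is active and all
other cells are silent. These sets are open, convex and pairwise disjoint.

\subsection{Realisation of directed graphs by exchange of coordinates}
\label{sec:thm}

As in~\cite{AP21}, the weights are
\begin{equation}
\label{eq:w}
w_{ij}=w_t+(w_s-w_t)\delta_{ij}+(w_p-w_t)a_{ji}+(w_m-w_t)a_{ij},
\end{equation}
with $\delta_{ij}$ the Kronecker symbol, and the parameters are
$\vec w=(\epsilon,\theta,w_s,w_m,w_t,w_p)$. Let $\xi_k$ be the $k$th column of the
weight matrix. In the absence of loops of order one or two, its components are
\begin{equation}
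\label{eq:xi}
[\xi_k]_j=w_{jk}=\begin{cases}
w_s & \text{if } j=k,\\
w_p & \text{if } k\to j,\\
w_m & \text{if } j\to k,\\
w_t & \text{otherwise.}
\end{cases}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $G$ have no loops of order one or two, and let $\delta>0$. Let
$W_{\mathrm{ex}}\subset\R^6$ be the non-empty open set defined by
\begin{equation}
\label{eq:Wex}
w_m,\,w_t<-\delta,\qquad
-\frac{\delta}{3}<w_p<0<\theta_-<\theta_+<w_s<\frac{\delta}{3}.
\end{equation}
For every $\vec w\in W_{\mathrm{ex}}$, the system \eqref{eq:ode}--\eqref{eq:w} has
an excitable network attractor that realises $G$ with amplitude $\delta$.
\end{theorem}

\begin{proof}
\emph{Vertices.} By \eqref{eq:xi} and \eqref{eq:Wex} we have $\xi_k\in\cR_k$, and
on $\cR_k$ the system reads $\dot{\vec y}=\xi_k-\vec y$. As $\cR_k$ is convex, the
solution from any $\vec y(0)\in\cR_k$ is $\xi_k+e^{-t}(\vec y(0)-\xi_k)$ for all
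$t\ge0$. Thus $\xi_k$ is a linearly stable equilibrium whose basin contains
$\cR_k$.

\emph{Edges.} If $k\to l$, exchange the $k$th and $l$th coordinates of $\xi_k$.
The resulting point lies in $\cR_l$, and hence in the basin of $\xi_l$. Its
distance from $\xi_k$ is $\sqrt2\,(w_s-w_p)<\frac{2\sqrt2}{3}\delta<\delta$.

\emph{Non-edges.} If $l\ne k$ and $k\not\to l$, then $[\xi_k]_l<-\delta$, so any
trajectory starting in $B_\delta(\xi_k)$ has $y_l(0)<0$. All off-diagonal weights
are negative, so $\dot y_l\le-y_l<0$ whenever $0<y_l<\theta_-$. Hence $y_l$ never
becomes positive, and the trajectory cannot converge to $\xi_l$, where
$y_l=w_s>0$.
\end{proof}

The sensitivity does not come from moving the equilibria together. For
$\delta<1$ we may take
\begin{equation}
\label{eq:default}
\epsilon=\frac{\delta}{32},\quad \theta=\frac{\delta}{8},\quad
w_s=-w_p=\frac{\delta}{4},\quad w_m=w_t=-1 .
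\end{equation}
For $k\ne l$, at least one of $k\to l$ and $l\to k$ is absent, so
$|\xi_k-\xi_l|>1$ however small $\delta$ is.

\subsection{Excitable networks for a fixed activation function}
\label{sec:fixed}

Like the theorem of~\cite{AP21}, Theorem~\ref{thm:main} lets $\epsilon$ and
$\theta$ depend on $\delta$, and does not forbid perturbations that leave the
network. With \eqref{eq:Wex}, for instance, silencing the active cell alone sends
the trajectory to the origin. Conjecture~1 of~\cite{AP21} (we use the numbering
of the December 2020 preprint) asks for more: a fixed activation function, and a
realisation that is \emph{almost complete}, meaning that almost every point of
each $B_\delta(\xi_k)$ is attracted to one of $\xi_1,\dots,\xi_N$. For this we
return to excitatory coupling along the edges.

\begin{theorem}
\label{thm:fixed}
Let $G$ have no $\Delta$-cliques and no loops of order one or two. Fix
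$\theta>2\epsilon>0$ and let $0<\delta<\theta_-$. On the non-empty open set of
weights
\begin{equation}
\label{eq:What}
w_s>4\theta_+,\qquad -\tfrac32w_s<w_m<-w_s,\qquad w_t<0,\qquad
\frac{\delta}{\sqrt2}<\theta_--w_p<\frac{3\delta}{4},
\end{equation}
the system \eqref{eq:ode}--\eqref{eq:w} gives an almost complete realisation of
$G$ with amplitude $\delta$. Every connection can be triggered by perturbing a
single cell, and has threshold $(\theta_--w_p)\,w_s/(w_s-4\epsilon)$.
\end{theorem}

The proof is in Appendix~\ref{app:fixed}. The idea is that the last condition in
\eqref{eq:What} lets a perturbation lift one successor to $\theta_-$, but never
two.

\section{Example: a $\Delta$-clique}
\label{sec:ex}

Take the edges $1\to2$, $2\to3$ and $1\to3$, and use \eqref{eq:default} with
$\delta=0.4$. The switching interval is $[0.025,0.075]$ and the equilibria are
\[
\xi_1=(0.1,-0.1,-0.1),\qquad \xi_2=(-1,0.1,-0.1),\qquad \xi_3=(-1,-1,0.1).
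\]
Exchanging the first two coordinates of $\xi_1$ is a perturbation of size
$0.2\sqrt2<\delta$. It gives the solution
\[
\vec y(t)=(-1+0.9e^{-t},\ 0.1,\ -0.1),
\]
which converges to $\xi_2$ while cell~3 stays silent. This graph is excluded
in~\cite{AP21}. With the parameters used there, cells 1 and 2 are active together
for a time, and their combined input $2w_p$ to cell~3 exceeds $\theta$.

\section{Discussion}
\label{sec:discuss}

Theorem~\ref{thm:main} contains Theorem~1 of~\cite{AP21}: it has the same
equations, activation function, weight formula and number of cells, and holds on
an open set of the same six parameters. Each connecting trajectory in the proof
stays in a single region where the flow is linear, which removes the
classification of cells and the estimates for passing between regions. No
persistence argument is needed either, since the proof applies directly to every
point of $W_{\mathrm{ex}}$.

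The conclusion is also stronger in two respects. It admits $\Delta$-cliques, and
it rules out connections along non-edges from the whole of $B_\delta(\xi_k)$,
whereas \cite[Appendix~B.2]{AP21} treats perturbations within a coordinate plane.

The price is in features that the theorem does not specify. Our perturbation
moves two cells rather than one, and the active cell is itself within $\delta$ of
switching off. For a network driven by noise we would therefore expect the
weights \eqref{eq:What} to be preferable. The closest work to
Theorem~\ref{thm:fixed} is~\cite{FA24}. We know that paper only from its
abstract, so we have not compared our arguments with its proofs and claim no
priority for Theorem~\ref{thm:fixed}. We have not considered smooth activation
functions.

\appendix

\section{Definitions for excitable networks}
\label{app:def}

We follow \cite{AP16} and \cite[Appendix~A]{AP21}. The vector field
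\eqref{eq:ode} is globally Lipschitz, so it generates a flow $\Phi_t$. Write
$W^s(\xi)$ for the set of points attracted to $\xi$. The excitable network of
amplitude $\delta$ on $E=\{\xi_1,\dots,\xi_N\}$ is
\[
\Sigma_E=\bigcup_{k,l}\ \{\Phi_t(x):x\in B_\delta(\xi_k),\ t>0\}\cap W^s(\xi_l).
\]
It is forward invariant, and its equilibria are exactly the points of $E$. It
realises $G$ if, for all $k\ne l$,
\[
B_\delta(\xi_k)\cap W^s(\xi_l)\ne\emptyset\iff k\to l .
\]
It is almost complete if $\bigcup_k B_\delta(\xi_k)\setminus\Sigma_E$ is a null
set. Since the balls are open, this agrees with the description in
Section~\ref{sec:fixed}.

The threshold of a connection is the infimum of the amplitudes for which it
exists. It is positive when the starting equilibrium is linearly stable. The
words ``with threshold $\delta$'' in Theorem~1 of~\cite{AP21} mean that
perturbations no larger than $\delta$ suffice, as is explained directly after
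that statement. Thresholds cannot equal $\delta$ throughout an open subset of
$\R^6$, because multiplying $\vec w$ by $\lambda>0$ multiplies all solutions, and
so all thresholds, by $\lambda$. If equality is wanted for particular parameters,
the formula in Theorem~\ref{thm:fixed} attains every sufficiently small positive
value.

\section{Proof of Theorem~\ref{thm:fixed}}
\label{app:fixed}

Put $\eta=\theta_--w_p$. Since $0<w_p<\theta_-$, we again have $\xi_k\in\cR_k$,
so $\xi_k$ is linearly stable and attracts $\cR_k$. The function
$f(u)=-u+w_s\phi(u)+w_p$ is affine on $[\theta_-,\theta]$, with
$f(\theta_-)=-\eta<0<f(\theta)$. As $w_s>16\epsilon$, its zero $u_*$ in this
interval satisfies
\begin{equation}
\label{eq:ustar}
u_*-w_p=\frac{\eta\,w_s}{w_s-4\epsilon}<\frac{4\eta}{3}<\delta .
\end{equation}

Let $\vec y(0)\in B_\delta(\xi_k)$. Cell $k$ is active, and every other cell $j$
with $k\not\to j$ is silent, because $y_j(0)<\delta<\theta_-$. Since
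$2\eta^2>\delta^2$, at most one cell $l$ with $k\to l$ fails to be silent. If
there is none, then $\vec y(0)\in\cR_k$. So suppose there is one.

For $j\ne k,l$, the absence of $\Delta$-cliques means that at most one of
$w_{jk}$, $w_{jl}$ is positive, and a positive one equals $w_p$. At the first
time any such $y_j$ reached $\theta_-$, we would have
$\dot y_j\le-\theta_-+w_p<0$, which is impossible. These cells therefore stay
silent, and
\[
\dot y_k=-y_k+w_s\phi(y_k)+w_m\phi(y_l),\qquad
\dot y_l=-y_l+w_s\phi(y_l)+w_p\phi(y_k).
\]
As long as $y_l\le\theta$, cell $k$ stays active, because
$\dot y_k\ge-\theta_++w_s+w_m/2>0$ at $y_k=\theta_+$. During this time
$\dot y_l=f(y_l)$. There are three cases, of which the last is the mechanism used
in~\cite{AP21}.
\begin{itemize}
\item If $y_l(0)<u_*$, then $y_l$ falls below $\theta_-$ and the trajectory enters
$\cR_k$.
\item If $y_l(0)=u_*$, then $y_l$ is constant and the trajectory converges to no
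point of $E$. These initial conditions form a null set.
\item If $y_l(0)>u_*$, then $y_l\ge\theta$ at some time. On
$\theta\le y_l\le\theta_+$ we have $\dot y_l\ge-\theta_++w_s/2>0$, so cell $l$
becomes active and remains so. From then on $\dot y_k\le-y_k+w_s+w_m<-y_k$, so
cell $k$ falls silent and the trajectory enters $\cR_l$.
\end{itemize}
Thus almost every point of $B_\delta(\xi_k)$ is attracted to $E$, and a point of
this ball is attracted to $\xi_l\ne\xi_k$ exactly when $k\to l$ and $y_l(0)>u_*$.
By \eqref{eq:ustar}, such points are obtained for each edge by raising the $l$th
coordinate of $\xi_k$ alone, and the threshold is $u_*-w_p$. \qed

\end{document}
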